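\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Problem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\NP}{{\rm NP}}
\newcommand{\coNP}{{\rm coNP}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hilb}{{\rm Hilb}}

\begin{document}
\title{The existence problem for weighted homogeneous isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S25, 14J32, 68Q17}
\begin{abstract}
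We determine the complexity of deciding whether given weights belong to a weighted homogeneous polynomial with an isolated singularity. The problem is $\Pi_2^p$-complete, even for Calabi--Yau weight systems whose Poincar\'e series is a polynomial with non-negative coefficients. We also show that some weight systems can only be realized by polynomials with exponentially many monomials.
\end{abstract}
\maketitle

\section*{Introduction}
The Milnor number, the spectrum and the characteristic polynomial of the monodromy of a weighted homogeneous isolated singularity depend only on its weights. A classification of such singularities, or of quasi-smooth hypersurfaces in weighted projective spaces, therefore starts with the question of which weights occur.

Let $W=(w_1,\dots,w_n;d)$ be a weight system. We call it {\em realizable} if some polynomial of degree $d$ in variables of degrees $w_1,\dots,w_n$ has the origin as its only critical point. In this case
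\begin{equation}\label{eq:P}
P_W(q):=\prod_{i=1}^n\frac{1-q^{d-w_i}}{1-q^{w_i}}
\end{equation}
is the Poincar\'e series of the Jacobian ring, so it is a polynomial with non-negative coefficients. For $n\le 3$ this necessary condition is also sufficient, by work of Arnold \cite{A} and K.~Saito \cite{Sa}. An example of Ivlev shows that it is not sufficient for $n=4$ (see \cite[12.3]{AGV}). The gap between the two conditions has been studied by Hertling, Zilke and Mase \cite{HZ,HM}.

A necessary and sufficient condition for all $n$ was given by Kouchnirenko \cite{Ko}. It has been found again several times \cite{KS,IF}; its history is told in \cite{HK}. It underlies the computer classifications of Fano and Calabi--Yau hypersurfaces in \cite{JK,BK}. However, it is of a quite different nature from the condition in three variables: for every subset of the variables, one has to solve several knapsack problems. This leaves the following question, which to our knowledge has remained open.

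\begin{problem*}
Is there an essentially simpler criterion for realizability, at least among the weight systems for which $P_W$ is a polynomial with non-negative coefficients?
\end{problem*}

Complexity theory makes the question precise. Integers are written in binary, and $n$ is part of the input. A property belongs to the class $\Pi_2^p$ if it can be expressed as ``for all $x$ there exists $y$ such that \dots'', where $x$ and $y$ have polynomial length and the remaining condition can be tested in polynomial time. Kouchnirenko's criterion has this form. Our main result says that no property of this form is harder than realizability.

\begin{theorem*}[Theorem \ref{thm:main}]
Deciding whether a weight system is realizable is $\Pi_2^p$-complete. It remains so for reduced weight systems with $d=w_1+\dots+w_n$ for which $P_W$ is a polynomial with non-negative coefficients.
\end{theorem*}

Hence the answer to the problem is negative unless $\NP=\coNP$: neither realizability nor its failure has certificates which can be checked in polynomial time. The same construction gives two statements which need no hypothesis from complexity theory. There are realizable weight systems in $n$ variables all of whose realizations have $2^{\Omega(n)}$ monomials (Theorem \ref{thm:monomials}). For every even $n\ge 6$ there is a weight system which satisfies the necessary condition above and violates Kouchnirenko's criterion at a single subset, of size $n/2$ (Theorem \ref{thm:sharp}).

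The closest earlier hardness results known to us concern numbers on which no relations are imposed: the knapsack problem \cite{Ka,Lu}, the Frobenius problem \cite{RA}, and the divisibility of products of binomials $q^a-1$ \cite{Pl}. The additional difficulty here is that the degrees $d-w_i$ of the partial derivatives are tied to the weights. Each new variable brings a new equation, and each variable must have a pure power in some partial derivative.

\smallskip
The paper is organized as follows. Section 1 fixes the terminology and recalls Kouchnirenko's criterion. In Section 2 we show how to complete a list of weights and a list of degrees to a weight system, provided that we are free to move the degrees within residue classes. In Section 3 we use this to attach a weight system to two sequences of positive integers. We translate its realizability into a condition on the semigroups generated by subsequences, and we prove that its Poincar\'e series is always a polynomial with non-negative coefficients. The main theorem is proved in Section 4. Section 5 contains the bound on the number of monomials and shows that the polynomiality of $P_W$ is $\coNP$-complete. In Section 6 we give examples.

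\section{Weight systems}

\begin{definition}
A {\em weight system} is a tuple $W=(w_1,\dots,w_n;d)$ of positive integers with $w_i\le d/2$ for all $i$. It is called {\em reduced} if $\gcd(w_1,\dots,w_n,d)=1$. The integer $a_W:=d-w_1-\dots-w_n$ is its {\em Gorenstein parameter}. We call $W$
\begin{enumerate}
\item {\em regular} if the rational function \eqref{eq:P} is a polynomial,
\item {\em positive} if it is a polynomial with non-negative coefficients,
\item {\em realizable} if there is a polynomial $f(x_1,\dots,x_n)$, weighted homogeneous of degree $d$ for $\deg x_i=w_i$, whose only critical point is $0$.
\end{enumerate}
\end{definition}

We have (3) $\Rightarrow$ (2) $\Rightarrow$ (1). If $a_W=0$, then $W$ is realizable exactly when $\PP(w_1,\dots,w_n)$ contains a quasi-smooth hypersurface of degree $w_1+\dots+w_n$.

For integers $a_1,\dots,a_r$ we write $\langle a_1,\dots,a_r\rangle$ for the set of their linear combinations with non-negative integer coefficients. If $I$ is a set of indices, we put $\langle a_I\rangle:=\langle a_i\mid i\in I\rangle$. We use Kouchnirenko's criterion in the following form (see \cite[Theorem 2.2]{HK}).

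\begin{theorem}[Kouchnirenko]\label{thm:K}
Let $W$ be a weight system and $M$ a set of monomials of degree $d$. Some linear combination of the elements of $M$ has $0$ as its only critical point if and only if, for every non-empty $J\subset\{1,\dots,n\}$, one of the following holds.
\begin{itemize}
\item[{\rm (i)}] $M$ contains a monomial in the variables $x_j$, $j\in J$.
\item[{\rm (ii)}] For at least $|J|$ indices $k\notin J$, the set $M$ contains the product of $x_k$ and a monomial in the variables $x_j$, $j\in J$. \qed
\end{itemize}
\end{theorem}

Taking for $M$ all monomials of degree $d$, we see that $W$ is realizable if and only if every non-empty $J$ satisfies
\begin{equation}\tag{${\rm K}_J$}
d\in\langle w_J\rangle\quad\text{or}\quad \#\{k\notin J\mid d-w_k\in\langle w_J\rangle\}\ge |J|.
\end{equation}
Counting cyclotomic factors in \eqref{eq:P}, we see that $W$ is regular if and only if
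\begin{equation}\label{eq:reg}
\#\{i\mid N \text{ divides } w_i\}\le \#\{i\mid N \text{ divides } d-w_i\}\quad\text{for all } N\ge 2.
\end{equation}

\begin{proposition}\label{prop:member}
Realizability belongs to $\Pi_2^p$ and regularity belongs to $\coNP$.
\end{proposition}
\begin{proof}
Condition $({\rm K}_J)$ is certified by at most $n$ exponent vectors with entries at most $d$. A failure of \eqref{eq:reg} is certified by an integer $N\le d$.
\end{proof}

\section{Completions of degree systems}

We first consider weights and degrees which are not tied to each other.

\begin{definition}
A {\em degree system} is a tuple $(a_1,\dots,a_r;e_1,\dots,e_s)$ of positive integers. The {\em deficiency} of a subset $I\subset\{1,\dots,r\}$ is
\[
\delta(I):=|I|-\#\{j\mid e_j\in\langle a_I\rangle\}.
\]
A {\em completion} of the degree system is a weight system of the form
\begin{equation}\label{eq:completion}
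W=(Ka_1,\dots,Ka_r,\,v_1,\dots,v_s,\,w'_1,\dots,w'_l;\,d),\qquad v_j:=d-Ke_j,
\end{equation}
where $K\ge 2$ is coprime to $d$, all $v_j$ and all $w'_k$ divide $d$, and $w'_k\not\equiv d \pmod K$ for all $k$. The $w'_k$ are called {\em auxiliary weights}; we allow $l=0$.
\end{definition}

\begin{proposition}\label{prop:completion}
A completion $W$ violates $({\rm K}_J)$ if and only if $J\subset\{1,\dots,r\}$ and $\delta(J)>0$. In particular, $W$ is realizable if and only if $\delta(I)\le 0$ for all $I$.
\end{proposition}
\begin{proof}
If $J$ contains the index of some $v_j$ or $w'_k$, then $d\in\langle w_J\rangle$. Otherwise $\langle w_J\rangle=K\langle a_J\rangle$, and this set does not contain $d$. The numbers $d-Ka_i$ and $d-w'_k$ are not divisible by $K$. Finally, $d-v_j=Ke_j$ lies in $K\langle a_J\rangle$ if and only if $e_j\in\langle a_J\rangle$.
\end{proof}

The divisibility of $d$ by the numbers $d-Ke_j$ is a strong restriction. The next lemma shows that it can be met if only the residues of the $e_j$ are prescribed. It also provides auxiliary weights with which we can adjust the Gorenstein parameter.

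\begin{lemma}\label{lem:arith}
Given an odd integer $K\ge 3$ and integers $\eta_1,\dots,\eta_s$, one can compute in polynomial time integers $d,e_1,\dots,e_s$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] $d\ge K^4$, $d\equiv -1\pmod K$, and $e_j\equiv\eta_j\pmod K$.
\item[{\rm (ii)}] $v_j:=d-Ke_j$ divides $d$, and $0<v_j<K^2$. Hence, with $E:=d/K$, we have $E-K<e_j<E$.
\item[{\rm (iii)}] Every integer $R$ with $0\le R<d$ can be written, in polynomial time, as a sum of proper divisors of $d$ none of which is congruent to $d$ modulo $K$.
\end{itemize}
\end{lemma}
\begin{proof}
Define $v_j$ by $0<v_j<K^2$ and $v_j\equiv -1-K\eta_j\pmod{K^2}$. The product $V:=v_1\cdots v_s$ is coprime to $K$. Let $k$ be the least integer with $2^k\ge K^4V$. Choose $\rho$ with $0<\rho<K^2$ and $2^kV\rho\equiv-1\pmod{K^2}$. Put
\[
d_0:=V\rho,\qquad d:=2^kd_0,\qquad e_j:=(d-v_j)/K.
\]
Since $d-v_j\equiv K\eta_j\pmod{K^2}$, we obtain (i) and (ii).

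For (iii), write $R=2d_0R_1+R_0$ with $0\le R_0<2d_0$. Then $R_1<2^{k-1}$ and $R_0<2^k$. The binary expansions of $R_1$ and $R_0$ express $R$ as a sum of at most $2k$ numbers of the form $2^id_0$ with $1\le i<k$, or $2^i$ with $0\le i<k$. These are proper divisors of $d$. A summand congruent to $-1$ modulo $K$ is different from $1$, so it is even. We replace it by its two halves. They are not congruent to $-1$, because $-2\not\equiv-1\pmod K$.
\end{proof}

\section{Weight systems for pairs $(u,t)$}

Let $u=(u_1,\dots,u_h)$ and $t=(t_1,\dots,t_m)$ be sequences of positive integers, where $h\ge 0$ and $m\ge 1$. Let $\ell$ be the least odd integer which is larger than all $u_i$, all $t_j$, and $4(h+m)$. We put
\[
p:=4\ell+1,\qquad p':=4\ell-1,\qquad g:=pp',\qquad K:=\ell g^2.
\]
The numbers $\ell,p,p'$ are odd and pairwise coprime, and
\begin{equation}\label{eq:small}
\frac1p+\frac1{p'}<\frac1\ell .
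\end{equation}
Let $\varepsilon,\varepsilon',\iota$ be the least positive integers such that $\varepsilon$ and $\varepsilon'$ represent $(1,0)$ and $(0,1)$ in $\ZZ/p\times\ZZ/p'$, and $\iota\ell\equiv 1\pmod g$.

By Lemma \ref{lem:arith} we obtain $d$ and degrees $e,e',f_1,\dots,f_h,\tau_1,\dots,\tau_m$ with
\[
e\equiv p\varepsilon,\quad e'\equiv p'\varepsilon',\quad f_i\equiv \ell\iota u_i,\quad \tau_j\equiv\iota t_j \pmod K.
\]
Since $K$ is divisible by $pg$, $p'g$ and $\ell g$, the numbers
\[
b:=e/p,\qquad b':=e'/p',\qquad c_i:=f_i/\ell
\]
are integers, and their residues modulo $g$ are as in Table \ref{TabSystem}. The table defines a degree system with $3m+h$ weights and $3m+h$ degrees.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
Weight & Copies & mod $g$ & Degree & Copies & mod $g$\\
\hline
\hline
$b$ & $m$ & $\varepsilon$ & $e=pb$ & $m$ & $0$\\
\hline
$b'$ & $m$ & $\varepsilon'$ & $e'=p'b'$ & $m$ & $0$\\
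\hline
$c_i$ $(1\le i\le h)$ & $1$ & $\iota u_i$ & $f_i=\ell c_i$ & $1$ & $u_i$\\
\hline
$g$ & $m$ & $0$ & $\tau_j$ $(1\le j\le m)$ & $1$ & $\iota t_j$\\
\hline
\end{tabular}
\end{center}
\caption{The degree system of a pair $(u,t)$}\label{TabSystem}
\end{table}

Let $W(u,t)$ be the tuple \eqref{eq:completion} for this degree system, without auxiliary weights. By \eqref{eq:small} and Lemma \ref{lem:arith}, the sum of its weights is less than
\[
(m+h)\frac d\ell+(4m+h)K^2\le \frac d4+K^3<d,
\]
and each weight is less than $d/2$. So $W(u,t)$ is a completion, and its Gorenstein parameter $R$ satisfies $0<R<d$. We write $R$ as in Lemma \ref{lem:arith}(iii) and add the summands as auxiliary weights. This gives a second completion $W_0(u,t)$, with Gorenstein parameter $0$. Both weight systems are reduced, since $Kg$ is coprime to $d$, and both can be computed from $(u,t)$ in polynomial time.

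\begin{theorem}\label{thm:pair}
Let $W$ be $W(u,t)$ or $W_0(u,t)$.
\begin{itemize}
\item[{\rm (i)}] $W$ is realizable if and only if every subset $S\subset\{1,\dots,h\}$ satisfies
\begin{equation}\label{eq:star}
(h-|S|)+\#\{j\mid t_j\in\langle u_S\rangle\}\ge m.
\end{equation}
\item[{\rm (ii)}] $W$ is positive.
\end{itemize}
\end{theorem}

The proof occupies the rest of this section. We begin by finding out which degrees lie in the semigroups
\[
\Gamma_S:=\langle g,b,b',c_i\mid i\in S\rangle,\qquad S\subset\{1,\dots,h\}.
\]

\begin{lemma}\label{lem:trigger}
The degrees $e,e',f_1,\dots,f_h$ lie in $\Gamma_\emptyset$. The degree $\tau_j$ lies in $\Gamma_S$ if and only if $t_j\in\langle u_S\rangle$. More precisely, if
\begin{equation}\label{eq:rep}
\tau_j=\gamma_0g+\gamma b+\gamma'b'+\sum_{i}\lambda_ic_i
\end{equation}
with non-negative integer coefficients, then $t_j=\sum_i\lambda_iu_i$.
\end{lemma}
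\begin{proof}
To an expression $x=\gamma b+\gamma'b'+\sum\lambda_ic_i$ with non-negative integer coefficients we attach the number
\[
\theta:=\frac{\gamma}{p}+\frac{\gamma'}{p'}+\frac1\ell\sum\lambda_i\ \in\ \frac1K\ZZ .
\]
All degrees lie between $E-K$ and $E$, so $(E-K)\theta\le x\le E\theta$. Recall that $E\ge K^3$. If $\theta<1$, then $x\le E(1-1/K)\le E-K$, and $x$ is smaller than every degree. If $\theta>1$, then $x\ge (E-K)(1+1/K)\ge E$, and $x$ is larger than every degree.

The degrees $e$ and $e'$ are multiples of $g$. The expression $x=u_ib+u_ib'$ is congruent to $f_i$ modulo $g$, and it has $\theta<1$ by \eqref{eq:small}. Hence $f_i-x\in\langle g\rangle$ and $f_i\in\Gamma_\emptyset$. In the same way, if $t_j=\sum_{i\in S}\lambda_iu_i$, then $x=\sum_{i\in S}\lambda_ic_i$ is congruent to $\tau_j$ and has $\theta\le t_j/\ell<1$. Hence $\tau_j\in\Gamma_S$.

Now assume \eqref{eq:rep}. Then $\theta\le1$. Put $\Delta:=\sum\lambda_iu_i-t_j$, so that $\Delta>-\ell$. We multiply \eqref{eq:rep} by $\ell$ and reduce modulo $p$ and modulo $p'$. This gives integers $\kappa,\kappa'$ with
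\[
\ell\gamma+\Delta=\kappa p,\qquad \ell\gamma'+\Delta=\kappa'p'.
\]
Since $p\equiv 1$ and $p'\equiv-1$ modulo $\ell$, we have $\kappa\equiv\Delta\equiv-\kappa'\pmod\ell$.

Suppose that $\Delta\ne0$. If $\Delta>0$, then $\kappa$ and $\kappa'$ are positive. If $\Delta<0$, then they are non-zero modulo $\ell$, and they are non-negative because $\kappa p$ and $\kappa'p'$ exceed $-\ell$. In both cases $\kappa+\kappa'$ is a positive multiple of $\ell$. Therefore
\[
\ell\theta=\kappa+\kappa'+\sum\lambda_i-\Delta\left(\frac1p+\frac1{p'}\right)\ \ge\ \ell+\sum\lambda_i-\Delta\left(\frac1p+\frac1{p'}\right).
\]
The right hand side is larger than $\ell$. This is clear for $\Delta<0$. For $\Delta>0$ it follows from \eqref{eq:small} and $\Delta<\ell\sum\lambda_i$. This contradicts $\theta\le 1$, so $\Delta=0$.
\end{proof}

We regard a subset $I$ as a collection of weights from Table \ref{TabSystem}, in which different copies are distinguished. We put $S(I):=\{i\mid c_i\in I\}$.

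\begin{lemma}\label{lem:deficiency}
If $I$ contains no copy of one of the weights $g,b,b'$, then $\delta(I)\le0$. Otherwise, with $S=S(I)$,
\[
\delta(I)\le m-(h-|S|)-\#\{j\mid t_j\in\langle u_S\rangle\},
\]
with equality if and only if $I$ contains all copies of $g$, $b$ and $b'$.
\end{lemma}
\begin{proof}
In the first case we assign to the weights in $I$ pairwise different degrees which they divide. We assign $f_i$ to $c_i$, copies of $e$ to copies of $b$, and copies of $e'$ to copies of $b'$. If $I$ contains $g$, then either the $m$ copies of $e$ or the $m$ copies of $e'$ are still unused, and we assign these to the copies of $g$.

In the second case $I$ generates $\Gamma_S$. By Lemma \ref{lem:trigger}, this semigroup contains exactly $2m+h+\#\{j\mid t_j\in\langle u_S\rangle\}$ degrees. Moreover $|I|\le 3m+|S|$, with equality as stated.
\end{proof}

For the second part of Theorem \ref{thm:pair} we need a positivity statement in six variables. It does not use the particular choices made above.

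\begin{lemma}\label{lem:positive}
Let $K,g,b,b',p,p',\tau,d$ be positive integers. Assume that
\begin{itemize}
\item[{\rm (a)}] $e:=pb$ and $e':=p'b'$ are multiples of $g$,
\item[{\rm (b)}] the numbers $\gamma b+\gamma'b'$ with $0\le\gamma<p$ and $0\le\gamma'<p'$ form a complete system of residues modulo $g$,
\item[{\rm (c)}] $v:=d-Ke$, $v':=d-Ke'$ and $v'':=d-K\tau$ are positive proper divisors of $d$.
\end{itemize}
Then the function \eqref{eq:P} for $(Kg,Kb,Kb',v,v',v'';d)$ is a polynomial with non-negative coefficients.
\end{lemma}
\begin{proof}
Put $\Gamma:=\langle g,b,b'\rangle$ and $\varphi:=e+e'-g-b-b'$. By (a) and (b), the numbers in (b) are the least elements of $\Gamma$ in their residue classes. The largest of them is $\varphi+g$. Hence $\Gamma$ contains all integers larger than $\varphi$, and
\[
H:=\sum_{\alpha\in\Gamma}q^{K\alpha}=\frac{(1-q^{Ke})(1-q^{Ke'})}{(1-q^{Kg})(1-q^{Kb})(1-q^{Kb'})}.
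\]
For $\alpha\in\Gamma$, the series $(1-q^{K\alpha})H$ counts the finite set $\Gamma\setminus(\alpha+\Gamma)$. So it is a polynomial with non-negative coefficients.

Let $A:=\CC[z,x,x',y,y']$, where the variables have degrees $Kg$, $Kb$, $Kb'$, $v$, $v'$. For general non-zero constants $\alpha_1,\dots,\alpha_6$ put
\begin{gather*}
F:=\alpha_1x^p+\alpha_2z^{e/g},\qquad F':=\alpha_3(x')^{p'}+\alpha_4z^{e'/g},\\
f:=yF+y'F'+\alpha_5y^{d/v}+\alpha_6(y')^{d/v'}.
\end{gather*}
Then $f$ is weighted homogeneous of degree $d$. Its Jacobian ideal $\mathfrak j$ is contained in $\mathfrak a:=(y,y',F,F')$. The ring $A/\mathfrak a$ is a one-dimensional complete intersection with Hilbert series $H$.

The critical points of $f$ lie on $\{f=0\}$. By Bertini's theorem they lie in the base locus $\{y=y'=0\}$ of the six monomials of $f$. Hence $\mathfrak j$ and $\mathfrak a$ have the same zero set. At a non-zero point of this set both $x$ and $x'$ are non-zero. Since $\partial_xf=p\alpha_1x^{p-1}y$, the ideal $\mathfrak j$ contains $y$ near such a point, and similarly $y'$. Using $\partial_yf$ and $\partial_{y'}f$ we see that it also contains $F$ and $F'$ there. Thus $\mathfrak a/\mathfrak j$ has finite length.

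Consider the Koszul complex of the five partial derivatives of $f$. Their degrees add up to $\Sigma:=3d+K\varphi$. Since $\mathfrak j$ has grade $4$, its homology is $H_0=A/\mathfrak j$, $H_1\cong\Ext_A^4(A/\mathfrak j,A)(-\Sigma)$, and $H_i=0$ for $i\ge2$ (see \cite[Theorems 1.6.16 and 1.6.17]{BH}). Since $\mathfrak a/\mathfrak j$ has finite length and $A$ has depth $5$, we have
\[
\Ext^4_A(A/\mathfrak j,A)\cong\Ext^4_A(A/\mathfrak a,A)\cong (A/\mathfrak a)(2d).
\]
Here we used that the degrees of $y,y',F,F'$ add up to $2d$. So $H_1$ has Hilbert series $q^{d+K\varphi}H$. Taking the Euler characteristic, we find that the product of the first five factors of \eqref{eq:P} is
\[
\Hilb(\mathfrak a/\mathfrak j)+(1-q^{d+K\varphi})H .
\]

The sixth factor is $Q:=\sum_{i=0}^{N-2}q^{iv''}$, where $N:=d/v''\ge2$. From $d=v''+K\tau$ and $(N-1)v''=K\tau$ we obtain
\[
Q\cdot(1-q^{d+K\varphi})=(1-q^{K(2\tau+\varphi)})+\sum_{i=1}^{N-2}q^{iv''}(1-q^{K(\tau+\varphi)}).
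\]
Both $\tau+\varphi$ and $2\tau+\varphi$ lie in $\Gamma$. Hence this expression multiplied by $H$ is a polynomial with non-negative coefficients. The same holds for $Q\cdot\Hilb(\mathfrak a/\mathfrak j)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Statement (i) follows from Proposition \ref{prop:completion} and Lemma \ref{lem:deficiency}.

For (ii) we divide the weights of $W$ into groups and factor $P_W$ accordingly. For each $j=1,\dots,m$ we take the group
\[
Kg,\quad Kb,\quad Kb',\quad d-Ke,\quad d-Ke',\quad d-K\tau_j .
\]
It satisfies the assumptions of Lemma \ref{lem:positive}, since $b\equiv\varepsilon$ and $b'\equiv\varepsilon'$ modulo $g$. For each $i=1,\dots,h$ we take the two weights $Kc_i$ and $v=d-Kf_i$. They are realized by the polynomial $x^\ell y+y^{d/v}$. Each auxiliary weight $w'$ is realized by $x^{d/w'}$. So every factor is a polynomial with non-negative coefficients.
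\end{proof}

\section{Completeness of the existence problem}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Deciding whether a weight system $W$ is realizable is $\Pi_2^p$-complete under polynomial-time many-one reductions. It remains so if $W$ is assumed to be reduced and positive with $a_W=0$.
\end{theorem}

By a theorem of Stockmeyer and Wrathall \cite{St,Wr}, it is $\Pi_2^p$-complete to decide the truth of a formula
\[
\Phi=\forall \xi_1\cdots\forall\xi_\mu\ \exists\xi_{\mu+1}\cdots\exists\xi_\nu\ \ C_1\wedge\dots\wedge C_k ,
\]
where each clause $C_j$ is a disjunction of one, two or three different literals. We may assume that $k\ge1$, that every variable occurs, and that no clause contains a variable together with its negation. We turn $\Phi$ into a pair $(u,t)$ by the usual encoding of vectors as digits (cf.\ \cite{Ka,Lu}).

Consider $\ZZ^M$, $M:=\nu+2k$, with standard basis denoted by
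\[
A_1,\dots,A_\nu,\quad B_1,\dots,B_k,\quad D_1,\dots,D_k .
\]
We define $h:=2\nu+3k$ vectors $U$ and $m:=\mu+1$ vectors $T$ by Table \ref{TabVectors}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|}
\hline
Index & Vector\\
\hline
\hline
literal $L=\xi_i$ or $\neg\xi_i$ & $U_L=A_i+\sum_{C_j\ni L}D_j$\\
\hline
$1\le j\le k$, $c=0,1,2$ & $U_{j,c}=B_j+cD_j$\\
\hline
\hline
$1\le i\le\mu$ & $T_i=U_{\xi_i}+U_{\neg\xi_i}$\\
\hline
$m=\mu+1$ & $T_m=\sum_iA_i+\sum_j(B_j+3D_j)$\\
\hline
\end{tabular}
\end{center}
\caption{The vectors attached to $\Phi$}\label{TabVectors}
\end{table}

For $X=(X_0,\dots,X_{M-1})\in\ZZ^M$, let $|X|$ be the sum of its coordinates along the $A_i$ and the $B_j$. With $\beta:=2(\nu+k)+1$, we put
\[
[X]:=|X|\,\beta^M+\sum_{i=0}^{M-1}X_i\beta^i .
\]
Let $u$ be the sequence of the numbers $[U]$ and $t$ the sequence of the numbers $[T]$.

\begin{lemma}\label{lem:digits}
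Let $T$ be one of the vectors $T_i$, and let the $\lambda_U$ be non-negative integers. Then $[T]=\sum\lambda_U[U]$ if and only if $T=\sum\lambda_UU$.
\end{lemma}
\begin{proof}
The map $X\mapsto[X]$ is linear, which gives one direction. For the other, note that $|U|=1$ for all $U$, that $|T|\le\nu+k$, and that the entries of $T$ are at most $3<\beta$. If $[T]=\sum\lambda_U[U]$, then $\beta^M\sum\lambda_U\le[T]<(|T|+1)\beta^M$, so $\sum\lambda_U\le\nu+k$. The entries of each $U$ are at most $2$. Hence the entries of $\sum\lambda_UU$ are less than $\beta$, and we can compare digits in base $\beta$.
\end{proof}

For an assignment $\sigma$ of truth values to $\xi_1,\dots,\xi_\mu$, let $S_\sigma$ be the set of indices of all vectors $U$ except those of the $\mu$ literals which $\sigma$ makes false. Thus $h-|S_\sigma|=\mu$.

\begin{lemma}\label{lem:sigma}
None of $t_1,\dots,t_\mu$ lies in $\langle u_{S_\sigma}\rangle$. The number $t_m$ lies in $\langle u_{S_\sigma}\rangle$ if and only if $\sigma$ extends to an assignment satisfying all clauses. Every such representation of $t_m$ uses the $\mu$ literals which $\sigma$ makes true.
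\end{lemma}
\begin{proof}
By Lemma \ref{lem:digits} we may argue with vectors. Let $i\le\mu$. The coordinates along the $A$'s and $B$'s show that a representation of $T_i$ must be $2U_L$, where $L$ is the true literal of $\xi_i$. This is impossible, since our assumptions on $\Phi$ imply $U_{\xi_i}\ne U_{\neg\xi_i}$.

A representation of $T_m$ uses exactly one literal of each variable and exactly one $U_{j,c}$ for each $j$. The literals define an extension of $\sigma$. The coordinate along $D_j$ says that $C_j$ contains $3-c$ true literals. A suitable $c\in\{0,1,2\}$ exists if and only if $C_j$ is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The problem belongs to $\Pi_2^p$ by Proposition \ref{prop:member}. The weight system $W_0(u,t)$ can be computed from $\Phi$ in polynomial time. It is reduced and positive, and its Gorenstein parameter is $0$. By Theorem \ref{thm:pair}, it remains to show that $\Phi$ is true if and only if \eqref{eq:star} holds for all $S$.

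If $\Phi$ is false, some $\sigma$ has no satisfying extension. By Lemma \ref{lem:sigma}, the left hand side of \eqref{eq:star} for $S=S_\sigma$ equals $\mu<m$.

Conversely, suppose that the left hand side is at most $\mu$ for some $S$. Each $i\le\mu$ contributes at least $1$ to it: either $S$ omits a literal of $\xi_i$, or $t_i\in\langle u_S\rangle$. So there can be no further contribution. This means that $S$ omits at most one literal of each of $\xi_1,\dots,\xi_\mu$, that it omits nothing else, and that $t_m\notin\langle u_S\rangle$. Hence $S\supset S_\sigma$ for some $\sigma$, and $t_m\notin\langle u_{S_\sigma}\rangle$. By Lemma \ref{lem:sigma}, $\Phi$ is false.
\end{proof}

The class $\Pi_2^p$ contains both $\NP$ and $\coNP$. Therefore we obtain:

\begin{corollary}
Unless $\NP=\coNP$, realizability belongs neither to $\NP$ nor to $\coNP$, even for reduced positive weight systems with Gorenstein parameter $0$. \qed
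\end{corollary}

\begin{remark}
The degree $d$ in our construction is exponentially large. If the weights are written in unary, then $({\rm K}_J)$ can be tested in polynomial time and realizability belongs to $\coNP$. We do not decide here whether that version of the problem is $\coNP$-complete.
\end{remark}

\section{Monomials and regularity}

The simplest realizations of weight systems are the invertible polynomials, which have $n$ monomials in $n$ variables. In general, Theorem \ref{thm:K} shows that a realizable weight system has a realization with at most $n2^n$ monomials: it suffices to keep at most $n$ monomials for each $J$. An exponential number can really be necessary.

\begin{theorem}\label{thm:monomials}
For every $\mu\ge1$ there is a realizable weight system in $n=16\mu+10$ variables such that every polynomial realizing it has at least $2^\mu$ monomials.
\end{theorem}
\begin{proof}
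Let $(u,t)$ be the pair attached to the true formula
\[
\forall\xi_1\cdots\forall\xi_\mu\ \exists\xi_{\mu+1}\ \ (\xi_1\vee\xi_{\mu+1})\wedge\dots\wedge(\xi_\mu\vee\xi_{\mu+1}).
\]
Then $h=5\mu+2$ and $m=\mu+1$. The weight system $W(u,t)$ is realizable and has $2(3m+h)=16\mu+10$ weights. Let $f$ be a realization.

For an assignment $\sigma$, let $I_\sigma$ consist of all copies of $g,b,b'$ and of the $c_i$ with $i\in S_\sigma$. By Lemmas \ref{lem:deficiency} and \ref{lem:sigma}, we have $\delta(I_\sigma)=0$. Apply Theorem \ref{thm:K} to the set of monomials of $f$ and to $J=I_\sigma$. As in the proof of Proposition \ref{prop:completion}, alternative (i) is impossible, and exactly $|J|$ indices are available for alternative (ii). So all of them must occur. One of them belongs to the variable of weight $d-K\tau_m$. Hence $f$ contains the product of this variable and a monomial of degree $K\tau_m$ in the variables indexed by $I_\sigma$.

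By Lemma \ref{lem:trigger}, the exponents of the latter monomial give a representation of $t_m$ in $\langle u_{S_\sigma}\rangle$. By Lemma \ref{lem:sigma}, this representation determines $\sigma$. So the $2^\mu$ assignments give different monomials of $f$.
\end{proof}

Next we consider regularity. Plaisted \cite{Pl} showed that it is $\NP$-hard to decide whether one product of binomials $q^a-1$ fails to divide another. We use his idea of encoding subsets by squarefree integers. Lemma \ref{lem:arith} allows us to carry it over to quotients of the special form \eqref{eq:P}.

\begin{theorem}\label{thm:regular}
Deciding whether a weight system is regular is $\coNP$-complete.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:member} we only have to prove hardness. Let $G$ be a graph with vertices $1,\dots,r$, and let $2\le k\le r$. It is $\NP$-complete to decide whether $G$ has an independent set of $k$ vertices \cite{Ka}.

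Let $p_1,\dots,p_r$ be the first $r$ odd primes and $K$ their product. For $Y\subset\{1,\dots,r\}$ put $K_Y:=K/\prod_{i\in Y}p_i$, so that $K_Y$ divides $K_Z$ if and only if $Z\subset Y$. Let $Z_1,\dots,Z_s$ be the list consisting of the edges of $G$ and of $k-1$ copies of the empty set. Apply Lemma \ref{lem:arith} with $\eta_j:=K_{Z_j}$ and put $a_i:=K_{\{i\}}$. Let $W$ be the resulting completion \eqref{eq:completion}, without auxiliary weights.

We check \eqref{eq:reg}. If $N$ divides $d$, then the two sides are equal. If it does not, then $N$ divides none of the $v_j$, and we may assume that it divides some $Ka_i$. Then $N$ has a common factor with $K$, so it divides no $d-Ka_i$. Put $N':=N/\gcd(N,K)$. Then \eqref{eq:reg} becomes
\[
\#\{i\mid N'\text{ divides }a_i\}\le\#\{j\mid N'\text{ divides }e_j\}.
\]
Here $N'=K_Y$ for some non-empty $Y$, and every non-empty $Y$ arises from $N=KK_Y$. Since $e_j\equiv K_{Z_j}\pmod K$, the inequality says that
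\[
|Y|\le k-1+\#\{\text{edges contained in }Y\}.
\]
It fails for an independent set $Y$ of $k$ vertices. Conversely, if it fails for some $Y$, then removing one end of each edge in $Y$ leaves an independent set of at least $k$ vertices. So $W$ is regular if and only if $G$ has no independent set of $k$ vertices.
\end{proof}

\section{Examples}

It is known that it suffices to test $({\rm K}_J)$ for $|J|\le(n+1)/2$ (see \cite[Section 2]{HK}). For even $n$ this bound cannot be lowered, even if $W$ is known to be positive.

\begin{theorem}\label{thm:sharp}
For every even $n\ge6$ there is a positive weight system in $n$ variables which violates $({\rm K}_J)$ for exactly one set $J$. This set has $n/2$ elements.
\end{theorem}
\begin{proof}
Take $m=1$ and $t_1=1$, and take $h=n/2-3$ and $u_1=\dots=u_h=2$. The weight system $W(u,t)$ has $n$ weights and is positive by Theorem \ref{thm:pair}. Since $t_1\notin\langle u_1,\dots,u_h\rangle$, Lemma \ref{lem:deficiency} shows that $\delta(I)>0$ only if $I$ consists of all the $h+3$ weights of the degree system. Now apply Proposition \ref{prop:completion}.
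\end{proof}

\begin{example}
Ivlev's weight system is $(1,24,33,58;265)$. The set $J$ of the weights $24$ and $33$ violates $({\rm K}_J)$. The numbers $265-1$ and $265-58$ are both divisible by $\gcd(24,33)=3$, but $265-58=207$ does not lie in $\langle24,33\rangle$.
\end{example}

The numbers in Section 3 were chosen so as to keep the estimates short. The same mechanism already occurs for much smaller numbers.

\begin{example}
The weight system
\[
W=(12,258,172,1,1,11;517)
\]
is the completion with $K=2$ of the degree system
\[
(g,b,b';e,e',\tau)=(6,129,86;\,258,258,253).
\]
Lemma \ref{lem:positive} applies with $p=2$ and $p'=3$, so $W$ is positive. Each of $6$, $129$ and $86$ divides $258$. Hence every set of at most two of these weights has deficiency at most $0$. The least element of $\langle6,129,86\rangle$ which is congruent to $1$ modulo $6$ is $129+2\cdot86=301$. So $253$ is not in this semigroup, and the set of all three weights has deficiency $1$. By Proposition \ref{prop:completion}, $W$ is not realizable, and $J=\{1,2,3\}$ is the only set which detects this.
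\end{example}

\end{document}
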